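\documentclass[leqno,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\textit{\roman*}),font=\rm,itemsep=0em}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\K}{\mathrm K}
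\newcommand{\KK}{{\overline{\mathrm K}}{}}
\newcommand{\C}{\mathbb C}
\newcommand{\tA}{\widetilde A}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}{}{#1}{#2}}

\begin{document}

\title[Hochschild cohomology of extended Khovanov arc algebras]{Hochschild cohomology of extended Khovanov arc algebras and A$_\infty$ deformations of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended Khovanov arc algebras $\K_m^n$ describe perverse sheaves on Grassmannians and Fukaya--Seidel categories of certain Hilbert schemes. Barmeier and Wang disproved a vanishing conjecture of Stroppel by showing that the second Hochschild cohomology of $\K_m^n$ is $1$-dimensional in Adams degree $2mn-6$ when $m,n\geq 2$.

We determine the bigraded Hochschild cohomology of $\K_m^n$ in all bidegrees and for all $m,n$. Its Poincar\'e polynomial is an explicit sum of $q$-trinomial coefficients. For $m,n\geq 2$ we also show that an A$_\infty$ deformation of $\K_m^n$ can have its first nontrivial higher product in arity $i$ if and only if $i$ is even and $4\leq i\leq 2mn-4$.

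The proof takes place in an equivariant version of the Koszul dual. There the Serre bimodule is resolved by the square of a Rickard complex, whose trace splits into Cohen--Macaulay modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The arc algebras of Khovanov \cite{khovanov} extend Khovanov homology from links to tangles. Allowing open arcs in the diagrams leads to the \emph{extended Khovanov arc algebras} $\K_m^n$ of Stroppel \cite{stroppel1} and of Chen and Khovanov \cite{chenkhovanov}. These finite-dimensional graded algebras are quasi-hereditary and Koszul by work of Brundan and Stroppel \cite{bs1,bs2}. Their modules are the Schubert-constructible perverse sheaves on $\Gr(m,m+n)$ \cite{stroppel1}, and Mak and Smith \cite{maksmith} identified their perfect DG modules with the Fukaya--Seidel category of an open subset of a Hilbert scheme of points on a Milnor fibre of type $A$.

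The deformations of these categories are governed by the bigraded Hochschild cohomology $\HH^p_d(\K_m^n,\K_m^n)$, where $p$ is the total cohomological degree and $d$ is the Adams degree (see \S\ref{subsection:gradings}). In particular, the first higher product $\mu_i$ of an A$_\infty$ deformation has a class in $\HH^2_{i-2}$. Stroppel \cite[Conj.~2.7]{stroppel2} conjectured that $\HH^2_{i-2}$ vanishes for $i\neq 0$, which holds for $\min(m,n)=1$ by Seidel and Thomas \cite{seidelthomas}. For $m,n\geq2$, Barmeier and Wang \cite{barmeierwang} proved that $\HH^2_{i-2}$ is $1$-dimensional for $i=2mn-4$ and vanishes for larger $i$, and they constructed the corresponding A$_\infty$ deformation. Their method uses reduction systems for the Koszul dual and relies on the scarcity of very long paths. It has since been applied by Grimont \cite{grimont} to the arc algebra of type $D_4$. The full Hochschild cohomology is known for $\min(m,n)=1$ \cite{penaxi}, and the centres of $\K_m^n$ and of its Koszul dual are known in general \cite{brundan,stroppel1,soergel1}. To our knowledge even $\HH^2$ has not been determined for general $m,n$.

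We compute all of these groups. Put $N=m+n$ and $[a]=(1-q^a)/(1-q)$, and let
\[
f_k=\binom Nk-\binom N{k-1},\qquad \tau_r(a,b)=\frac{[a+b-r]!}{[r]!\,[a-r]!\,[b-r]!}
\]
with $\tau_r(a,b)=0$ unless $0\leq r\leq\min(a,b)$. We work over $\C$.

\begin{theorem*}[Theorem \ref{theorem:main}, Corollary \ref{corollary:HH2} and Theorem \ref{theorem:orders}]
Let $m,n\geq1$.
\begin{enumerate}
\item\label{main1} The groups $\HH^p_d(\K_m^n,\K_m^n)$ vanish for odd $d$, and
\[
\sum_{p,j}\dim\HH^p_{2j}(\K_m^n,\K_m^n)\,t^pq^j=\sum_{k,r\geq0}f_k\,t^{2k+r}q^{\binom r2-k}\,\tau_r(m-k,n-k).
\]
\item\label{main2} If $m,n\geq2$, then $\HH^2_{i-2}(\K_m^n,\K_m^n)\neq0$ exactly when $i$ is even and $0\leq i\leq 2mn-4$.
\item\label{main3} If $m,n\geq 2$, then for every even $i$ with $4\leq i\leq 2mn-4$ there is an A$_\infty$ deformation of $\K_m^n$ in which $\mu_l=0$ for $2<l<i$ and $\mu_i$ is not a coboundary. Deformations belonging to different $i$ are not A$_\infty$-isomorphic.
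\end{enumerate}
\end{theorem*}

Since $\K_m^n$ is defined over $\mathbb Q$, parts \ref{main1} and \ref{main2} hold over any field of characteristic $0$. The dimension computed in \cite{barmeierwang} is the coefficient of $t^2q^{mn-3}$ in \ref{main1}, and the deformation found there belongs to the largest value of $i$ in \ref{main3}. The following table gives $\dim\HH^2_{i-2}$ in small cases. The last entry of each row is the one from \cite{barmeierwang}.
\[
\begin{array}{c|cccccccc}
i&0&2&4&6&8&10&12&14\\\hline
\K_2^2&3&3&1\\
\K_3^2&4&4&5&1&1\\
\K_3^3&5&5&11&7&8&3&2&1
\end{array}
\]
By \cite{maksmith}, setting $q=1$ in \ref{main1} also gives the Hochschild cohomology of the Fukaya--Seidel category above. We do not determine the cup product or the Gerstenhaber bracket, and \ref{main3} is not a classification of all A$_\infty$ structures.

The proof of \ref{main1} has three steps. First, we realise the Koszul dual of $\K_m^n$ as the special fibre of an algebra $\tA$ over a polynomial ring $S$, built from singular Soergel bimodules, and resolve its Serre bimodule by the square of a Rickard complex (Proposition \ref{proposition:serre}). That full twists give Serre functors goes back to \cite{bbm,mazorchukstroppel}, and we deduce our version from a theorem of Gorsky, Hogancamp, Mellit and Nakagane \cite{ghmn}. The square of the Rickard complex was studied in \cite{beliakovahabiro,hrw}. The idea of obtaining Hochschild cohomology from the trace of the Serre functor was used by Koppensteiner \cite{koppensteiner} for the principal block of category $\mathcal O$, where it yields the compactly supported cohomology of a certain space.

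Second, we take traces term by term. The annular evaluation algorithm of Queffelec and Rose \cite{queffelecrose} shows that the result is a complex of free $S$-modules with an action of the symmetric group $\Sy_N$ (Proposition \ref{proposition:trace}). Related uses of traces and of symmetric groups in annular link homology appear in \cite{bpw,gorskywedrich}. We then show that this complex splits into Cohen--Macaulay modules, one of each codimension $s\leq\min(m,n)$ (Theorem \ref{theorem:splitting}).

Third, we prove that each syzygy space of these modules is isotypic for $\Sy_N$, with different types in different homological degrees. Their Betti numbers can therefore be read off from an Euler characteristic (Proposition \ref{proposition:betti}). The smallest case is worked out in \S\ref{subsection:K11}. The deformations in \ref{main3} are constructed in \S\ref{section:deformations}, mostly by replacing the equivariant parameters of $\tA$ with central elements of higher degree.

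\section{The Koszul dual and singular Soergel bimodules}

\subsection{Gradings and Koszul duality}\label{subsection:gradings}

We use the bigrading of \cite[\S\S4--5]{barmeierwang}. An arc diagram of degree $l$ has cohomological degree $l$ and Adams degree $-l$. Thus a class in $\HH^p_d(\K_m^n,\K_m^n)$ is represented by a cochain with $p+d$ arguments which lowers the degree of arc diagrams by $d$. The Koszul dual $\KK_m^n$ is placed in cohomological degree $0$, with Adams degree given by path length. Thus $\HH^p_d(\KK_m^n,\KK_m^n)$ is the degree $d$ part of the ordinary $p$th Hochschild cohomology of $\KK_m^n$.

\begin{theorem}[{\cite[\S3.5]{keller2}, see also \cite[\S4.1]{barmeierwang}}]\label{theorem:keller}
The shifted Hochschild cochain complexes of $\K_m^n$ and $\KK_m^n$ are quasi-isomorphic as Adams graded DG Lie algebras. In particular $\HH^p_d(\K_m^n,\K_m^n)\simeq\HH^p_d(\KK_m^n,\KK_m^n)$.
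\end{theorem}

\begin{notation}
The shift raising Adams degrees by $1$ is denoted by $v$, and $q=v^2$. A Laurent polynomial in $v$ with nonnegative coefficients in front of a module denotes the corresponding sum of shifts. We write $\langle a\rangle=(v^a-v^{-a})/(v-v^{-1})$, and $\qbinom ab$ is the Gaussian binomial coefficient in $q$. Hom spaces contain maps of all degrees.
\end{notation}

\subsection{The equivariant Koszul dual}

Let $R=\C[x_1,\dotsc,x_N]$ and $S=\C[y_1,\dotsc,y_N]$, with variables of degree $2$. We regard the ring $\Lambda$ of symmetric polynomials as a subring of both. For $0\leq a\leq b\leq N$, let $R_{a,b}\subset R$ be the ring of invariants of $\Sy_a\times\Sy_{b-a}\times\Sy_{N-b}$, and put $R_a=R_{a,a}$. We write $(-)^\vee=\Hom_S(-,S)$.

The ring $Z_a=R_a\otimes_\Lambda S$ is the torus-equivariant cohomology of $\Gr(a,N)$. It is free over $S$, and $Z_a^\vee\simeq v^{-2a(N-a)}Z_a$. Every $a$-element subset $I\subset\{1,\dotsc,N\}$ gives an $S$-algebra map $\mathrm{ev}_I\colon Z_a\to S$, which substitutes the $y_i$ with $i\in I$ for $x_1,\dotsc,x_a$ and the other $y_i$ for the remaining variables. Together these maps give an embedding
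\begin{equation}\label{eq:localisation}
Z_a\hookrightarrow\textstyle\prod_IS
\end{equation}
which becomes an isomorphism after inverting $\delta=\prod_{i<j}(y_i-y_j)$. A subscript $\delta$ denotes this localisation.

View Soergel bimodules for $\Sy_N$ as $R$-$S$-bimodules. Let $\mathcal B_a$ be the category of graded $Z_a$-modules which are summands of restrictions of Soergel bimodules. It contains $Z_a$, and $R\otimes_{R_a}-$ sends its objects to Soergel bimodules. The following facts are standard.

\begin{proposition}\label{proposition:soergel}
\begin{enumerate}
\item\label{soergel1} Up to shift, the indecomposable objects of $\mathcal B_a$ are the equivariant intersection cohomology modules $B^J$ of the Schubert varieties, indexed by $a$-element subsets $J$. They are free over $S$. The $I$-component of $B^J_\delta$ has rank $1$ for $I=J$ and vanishes unless $I\leq J$ in the Bruhat order.
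\item Put $B_a=\bigoplus_JB^J$ and $\tA_a=\End_{Z_a}(B_a)$. Then $\tA_a$ is free of finite rank over $S$, and $\tA_a\otimes_S\C\simeq\KK_a^{N-a}$ as graded algebras. For $a\in\{0,N\}$ the right-hand side means $\C$.
\end{enumerate}
\end{proposition}

For the first part, and for the freeness of Hom spaces and their compatibility with $-\otimes_S\C$, see \cite{soergel2,williamson}. The specialisation of $\tA_a$ is the Ext algebra of the simple perverse sheaves by \cite{soergel1} and \cite[\S\S3.3--3.4]{bgs}, and this Ext algebra is $\KK_a^{N-a}$ by \cite{stroppel1}. See \cite{blppw} for such deformations of Koszul algebras in general.

We abbreviate $\tA=\tA_m$ and $A=\KK_m^n$. The Hochschild complexes of the algebras $\tA_a$ are always taken over $S$.

\subsection{Ladder bimodules and Rickard complexes}

A \emph{bimodule from $a$ to $b$} is a graded $R_b$-$R_a$-bimodule. We write tensor products as juxtaposition and $1_a$ for the bimodule $R_a$. Put
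\[
E^{(j)}1_a=v^{-ja}R_{a,a+j},\qquad F^{(j)}1_{a+j}=v^{-j(N-a-j)}R_{a,a+j}.
\]
These go from $a$ to $a+j$ and from $a+j$ to $a$, respectively. Bimodules involving an index outside $\{0,\dotsc,N\}$ are zero. With $E=E^{(1)}$ and $F=F^{(1)}$ we have the categorified $\mathfrak{sl}_2$ relations \cite{chuangrouquier,lauda}
\begin{equation}\label{eq:sl2}
\begin{aligned}
E^j&\simeq\langle j\rangle!\,E^{(j)},&\qquad EF1_a&\simeq FE1_a\oplus\langle 2a-N\rangle1_a&&\text{if }2a\geq N,\\
F^j&\simeq\langle j\rangle!\,F^{(j)},& FE1_a&\simeq EF1_a\oplus\langle N-2a\rangle1_a&&\text{if }2a\leq N.
\end{aligned}
\end{equation}
A \emph{ladder bimodule} is a summand of a finite sum of shifts of words in $E$ and $F$. It is \emph{closed} if its source and target agree. A ladder bimodule from $a$ to $b$ sends $\mathcal B_a$ to $\mathcal B_b$.

The \emph{Rickard complex} $\Theta1_a$ of a negative crossing is a complex $\dotsb\to\Theta_11_a\to\Theta_01_a$ of ladder bimodules from $a$ to $N-a$. Its term in homological degree $i$ is
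\[
\Theta_i1_a=v^iE^{(N-a-i)}F^{(a-i)}1_a,\qquad 0\leq i\leq\min(a,N-a).
\]
The Rouquier complex of the $i$th negative braid generator is $vR\to v^{-1}R\otimes_{R^{(i,i+1)}}R$, with the second term in degree $0$ and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$. Up to an Adams shift, the Rouquier complex of a negative braid is a resolution of the bimodule $R$ twisted by the underlying permutation.

\begin{theorem}[{\cite{chuangrouquier}, \cite[Props.~2.25, 2.27]{hrw}, \cite{vera}}]\label{theorem:rickard}
The complex $\Theta1_a$ is invertible up to homotopy. Up to homological and Adams shifts, we have:
\begin{enumerate}
\item\label{fork} As a complex of $R_{N-a}$-$R$-bimodules, $\Theta1_a\otimes_{R_a}R$ is homotopy equivalent to the Rouquier complex of the braid $\beta_a$ in which the first $a$ strands cross the other $N-a$ strands negatively.
\item\label{slide} $F\Theta$ is homotopy equivalent to $\Theta E$.
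\end{enumerate}
\end{theorem}

Part \ref{fork} is the iterated fork-slide relation. The duality of singular Soergel bimodules fixes $E$ and $F$ and exchanges positive and negative crossings, so the sign of the crossing used in the references is immaterial.

\begin{lemma}\label{lemma:dots}
Let $\sigma\colon R_{N-a}\to R_a$ be the isomorphism which interchanges the two blocks of variables.
\begin{enumerate}
\item\label{dots1} The homology of $\Theta1_a$ lies in degree $0$. It is the right module $v^{-a(N-a)}R_a$, with left action given by $\sigma$. In particular, no homological shifts occur in Theorem \ref{theorem:rickard}.
\item\label{dots2} On $\Theta1_a$, left multiplication by $f\in R_{N-a}$ is homotopic to right multiplication by $\sigma(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ is free over $R_a$. By Theorem \ref{theorem:rickard} \ref{fork}, the homology therefore lies in a single degree, is free of rank one as a right module, and has left action given by $\sigma$. The lowest Adams degree in $\Theta_i1_a$ is $i(i+1)-a(N-a)$, so the generator of $\Theta_01_a$ is not a boundary. This determines both shifts of the homology. Since $E$ and $F$ are free on either side, all complexes in Theorem \ref{theorem:rickard} have their homology in degree $0$, and \ref{dots1} follows.

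By invertibility, every chain endomorphism of $\Theta1_a$ is homotopic to right multiplication by an element of $\End(1_a)=R_a$. This element is detected on homology, which proves \ref{dots2}.
\end{proof}

\subsection{The Serre bimodule}

For a ladder bimodule $\theta$ from $a$ to $b$, put
\[
\cH(\theta)=\Hom_{Z_b}(B_b,\theta B_a).
\]
This is an $\tA_a$-$\tA_b$-bimodule. Since $\theta B_a$ is a summand of a sum of shifts of $B_b$, it is projective as a right module. For the same reason, composition gives a natural isomorphism
\begin{equation}\label{eq:composition}
\cH(\theta)\otimes_{\tA_b}\cH(\theta')\simeq\cH(\theta'\theta).
\end{equation}

\begin{proposition}\label{proposition:serre}
The complex $\cH(\Theta^21_m)$ is a resolution of the graded bimodule $\tA^\vee$.
\end{proposition}

\begin{proof}
We first show that the homology lies in degree $0$ and is free over $S$. The inverse full twist on $N$ strands is the product of a negative braid in the generators with index $i\neq m$ and the braid $\beta_n\beta_m$. For $i\neq m$, the map $vR\to v^{-1}R\otimes_{R^{(i,i+1)}}R$ is a split injection of $R_m$-$R$-bimodules with cokernel $v^{-1}R$. Let $\FT^{-1}$ be the Rouquier complex of the inverse full twist and let $X$ be a Soergel bimodule. By Theorem \ref{theorem:rickard} \ref{fork}, the complexes of $Z_m$-modules $\Theta^2X$ and $\FT^{-1}\otimes_RX$ are homotopy equivalent up to an Adams shift. With $Y=R\otimes_{R_m}B_m$ we obtain, up to that shift,
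\[
\Hom_{Z_m}(B_m,\Theta^2X)\simeq\Hom_{R\otimes S}(Y,\FT^{-1}\otimes_RX)\simeq\Hom_{R\otimes S}(X,Y)^\vee .
\]
The second homotopy equivalence is \cite[Thm.~1.1]{ghmn}, which holds for any two Soergel bimodules $X,Y$. The right-hand side is a free $S$-module in degree $0$. Since $B_m$ is a summand of some $X$, the claim follows.

Write $B=B_m$, $Z=Z_m$ and $U=\mathrm H_0(\cH(\Theta^21_m))$. Consider the natural map of complexes of $\tA$-bimodules
\[
\Theta^2B\otimes_Z\Hom_Z(B,Z)\longrightarrow\Hom_Z(B,\Theta^2B).
\]
It is bijective in homological degree $0$, because $\Theta_0\Theta_0B$ is a shift of the free $Z$-module $Z\otimes_S\Theta_0B$. It is bijective in all degrees after inverting $\delta$, because $B_\delta$ is projective over $Z_\delta$. We have $\mathrm H_0(\Theta^2B)\simeq v^{-2mn}B$ by Lemma \ref{lemma:dots}, and $\Hom_Z(B,Z)\simeq v^{2mn}B^\vee$. Taking $\mathrm H_0$ thus gives a surjection of bimodules $B\otimes_ZB^\vee\to U$ whose kernel is $S$-torsion. Therefore
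\[
U^\vee\simeq(B\otimes_ZB^\vee)^\vee\simeq\Hom_Z(B,B)=\tA .
\]
As $U$ is free, $U\simeq\tA^\vee$.
\end{proof}

\section{Traces of ladder bimodules}

\subsection{The action of the symmetric group}

\begin{definition}
The \emph{trace} of a ladder bimodule $\theta$ from $a$ to $a$ is the graded $S$-module $\Tr(\theta)=\HH_0(\tA_a,\cH(\theta))$. The trace of a complex is taken term by term.
\end{definition}

The tensor product in \eqref{eq:composition} agrees with the derived one. For $\theta$ from $a$ to $b$ and $\theta'$ from $b$ to $a$, cyclic invariance of Hochschild homology therefore gives natural \emph{rotation} isomorphisms
\begin{equation}\label{eq:rotation}
\HH_i(\tA_a,\cH(\theta'\theta))\simeq\HH_i(\tA_b,\cH(\theta\theta')).
\end{equation}

After inverting $\delta$, the module $B_a$ is a projective generator for $Z_a$. The partial trace over $B_a$ hence gives a natural isomorphism
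\begin{equation}\label{eq:generic}
\Tr(\theta)_\delta\simeq\HH_0(R_a,\theta)\otimes_\Lambda S_\delta .
\end{equation}
We let $\Sy_N$ act on the right-hand side through $S_\delta$. This action is semilinear and commutes with the maps induced by bimodule homomorphisms. It also commutes with rotation, since \eqref{eq:generic} identifies rotation with the flip $\HH_0(R_a,\theta'\theta)\simeq\HH_0(R_b,\theta\theta')$, which is defined over $\Lambda$.

For $0\leq k\leq N/2$, let $V_k$ be the irreducible representation of $\Sy_N$ for the partition $(N-k,k)$. It has dimension $f_k$. The permutation representation on $a$-element subsets is $\bigoplus_{k\leq\min(a,N-a)}V_k$. Let $L_k$ be the irreducible representation of quantum $\mathfrak{sl}_2$ with basis $u_k,\dotsc,u_{N-k}$ and
\[
Eu_a=\langle a-k+1\rangle u_{a+1},\qquad Fu_a=\langle N-k-a+1\rangle u_{a-1},
\]
where $u_a=0$ outside this range. If $\theta$ is a shifted product of divided powers from $a$ to $a$, let $\chi_k(\theta)$ be the scalar by which it acts on $u_a$. We set $\chi_k(\theta)=0$ if $u_a=0$.

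\begin{proposition}\label{proposition:trace}
Let $\theta$ be a ladder bimodule from $a$ to $a$.
\begin{enumerate}
\item\label{trace1} $\Tr(\theta)$ is free of finite rank over $S$, and $\HH_i(\tA_a,\cH(\theta))=0$ for $i>0$.
\item\label{trace2} The submodule $\Tr(\theta)\subset\Tr(\theta)_\delta$ is stable under $\Sy_N$.
\item\label{trace3} If $\theta$ is a shifted product of divided powers, then $\Tr(\theta)\otimes_S\C\simeq\bigoplus_k\chi_k(\theta)V_k$ as graded representations.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider first $\theta=1_a$. The algebra $\tA_a\otimes_S\C$ is finite-dimensional, and it has finite global dimension because its Koszul dual is finite-dimensional. Its Hochschild homology therefore vanishes in positive degrees \cite[\S2.5]{keller1}. The Hochschild chain complex of $\tA_a$ consists of graded free $S$-modules of finite rank, so \ref{trace1} follows from the graded Nakayama lemma.

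By \eqref{eq:localisation} and \eqref{eq:generic} we have $\Tr(1_a)\subset\prod_IS_\delta$, where an endomorphism of $B_a$ is sent to its traces on the components of $(B_a)_\delta$. These traces are integral over $S$ and thus lie in $S$. The traces of the projections onto the summands $B^J$ form a unitriangular integer matrix by Proposition \ref{proposition:soergel} \ref{soergel1}. Hence $\Tr(1_a)=\prod_IS$, which gives \ref{trace2} and \ref{trace3}.

Next we treat closed words in $E$ and $F$ by induction on their length, following \cite{queffelecrose}. Call a word \emph{good} if it satisfies \ref{trace1}--\ref{trace3}. Goodness is preserved by rotation. Properties \ref{trace1} and \ref{trace2} pass to sums and summands, and both sides of \ref{trace3} are additive with respect to \eqref{eq:sl2}. By the induction hypothesis, goodness is therefore unaffected by interchanging adjacent letters $E$ and $F$. A nonempty closed word based at $a$ can be brought to the form $F\theta'1_a$ by such interchanges and then rotated to $\theta'F1_{a+1}$. Repeating this, we arrive at a word based at $N+1$, which is zero and hence good.

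Finally, \ref{trace1} and \ref{trace2} extend to all closed ladder bimodules by taking summands, and \ref{trace3} extends to divided powers by dividing by quantum factorials.
\end{proof}

\subsection{The trace of the full twist}

We regard $\Tr(\Theta^21_m)$ as a double complex with columns $\Tr(\Theta\Theta_s1_m)$ for $0\leq s\leq\min(m,n)$. Put
\[
M_s=\mathrm H_0(\Tr(\Theta\Theta_s1_m)),\qquad M_s^\dagger=\Ext_S^s(M_s,S).
\]
Both are graded $S$-modules with a semilinear action of $\Sy_N$.

We shall use the acyclicity lemma of Peskine and Szpiro \cite{peskineszpiro} in the following form. If the homology of a complex $0\to G_s\to\dotsb\to G_0$ of finitely generated free $S$-modules is annihilated by an ideal of height at least $s$, then it vanishes in positive degrees.

\begin{proposition}\label{proposition:CM}
The complex $\Tr(\Theta\Theta_s1_m)$ is a free resolution of $M_s$. The module $M_s$ has projective dimension at most $s$ and is annihilated by an ideal of height $s$. As a result, all its associated primes have height $s$, and $\Ext^i_S(M_s,S)=0$ for $i\neq s$.
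\end{proposition}

\begin{proof}
We ignore Adams shifts. By \eqref{eq:sl2}, our complex is a summand of
\[
\Tr(\Theta E^{n-s}F^{m-s}1_m)\simeq\Tr(F^{m-s}\Theta E^{n-s}1_s)\simeq\Tr(\Theta E^{N-2s}1_s).
\]
Here the first equivalence is rotation and the second is Theorem \ref{theorem:rickard} \ref{slide}. The last complex is a sum of copies of $G=\Tr(\Theta E^{(N-2s)}1_s)$. The assertions pass to summands, so it suffices to prove them for $G$. Since the Rickard complex occurring in $G$ is $\Theta1_{N-s}$, the complex $G$ lies in degrees $0,\dotsc,s$.

The ring $R_{s,N-s}$ acts on the bimodule $E^{(N-2s)}1_s$ by multiplication, and hence acts on $G$. Its subring $\Lambda$ acts through $S$. Let $f$ be a symmetric polynomial in $s$ variables. The element $f(x_1,\dotsc,x_s)$ acts on $\Theta E^{(N-2s)}1_s$ as right multiplication by an element of $R_s$. Left and right multiplication by this element induce the same map on the trace, because on $\cH$ they are the two actions of a central element of $\tA_s$. By Lemma \ref{lemma:dots} \ref{dots2}, left multiplication is homotopic to the action of $f(x_{N-s+1},\dotsc,x_N)\in R_{s,N-s}$.

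The homology of $G$ is therefore a module over the quotient of $R_{s,N-s}$ by all differences $f(x_1,\dotsc,x_s)-f(x_{N-s+1},\dotsc,x_N)$. This quotient is a polynomial ring in $N-s$ variables and is finite over $\Lambda$. The kernel of the map from $\Lambda$ to it thus has height $s$, and generates an ideal of height $s$ in $S$ which annihilates the homology of $G$. By the acyclicity lemma, $G$ is a resolution of length at most $s$. The last sentence of the proposition follows from the Auslander--Buchsbaum formula and the equality of grade and height in $S$.
\end{proof}

\begin{theorem}\label{theorem:splitting}
There are graded isomorphisms
\[
\HH^p(A,A)\simeq\bigoplus_s\Tor^S_{p-s}(M_s,\C)^*,\qquad\HH^{2s}(\tA,\tA)\simeq M_s^\dagger,
\]
and $\HH^p(\tA,\tA)=0$ for odd $p$. The natural map $\HH^p(\tA,\tA)\otimes_S\C\to\HH^p(A,A)$ is injective.
\end{theorem}

\begin{proof}
Let $C$ be the Hochschild chain complex of $\tA$ with coefficients in $\tA^\vee$. By Propositions \ref{proposition:serre} and \ref{proposition:trace} \ref{trace1} it is quasi-isomorphic to $\Tr(\Theta^21_m)$. By Proposition \ref{proposition:CM} it is then quasi-isomorphic to a complex
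\[
\dotsb\to M_2\to M_1\to M_0 .
\]
The image of $M_s\to M_{s-1}$ is supported in codimension at least $s$, whereas every associated prime of $M_{s-1}$ has height $s-1$. Hence all differentials vanish.

Let $P_s$ be a minimal free resolution of $M_s$, placed in homological degrees $s,\dotsc,2s$. Since $C$ is a complex of free modules in nonnegative degrees, it is homotopy equivalent to $\bigoplus_sP_s$. The Hochschild cochain complexes of $\tA$ and $A$ are $C^\vee$ and $C^\vee\otimes_S\C$. The complex $P_s^\vee$ has a single cohomology module, namely $M_s^\dagger$ in its top degree $2s$, and $\mathrm H^p(P_s^\vee\otimes_S\C)=\Tor_{p-s}^S(M_s,\C)^*$. In degree $2s$ the latter space is $M_s^\dagger\otimes_S\C$. All assertions follow.
\end{proof}

\section{Bigraded Hochschild cohomology}

For $k,r\geq0$, put
\[
b_{k,r}=q^{\binom r2-k}\,\tau_r(m-k,n-k).
\]

\begin{theorem}\label{theorem:main}
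For all $m,n\geq1$ we have
\[
\sum_{p,d}\dim\HH^p_d(\K_m^n,\K_m^n)\,t^pv^d=\sum_{k,r\geq0}f_k\,b_{k,r}\,t^{2k+r}.
\]
\end{theorem}

By Theorems \ref{theorem:keller} and \ref{theorem:splitting}, what remains is to find the graded Betti numbers of the modules $M_s$.

\subsection{\texorpdfstring{The case $\K_1^1$}{The case K11}}\label{subsection:K11}

Here $\Theta1_1=(v1_1\to EF1_1)$, and $M_0=(1+q^{-1})S$ is free. The column $\Tr(\Theta\Theta_11_1)$ is
\[
q(S\times S)\to Z_1\subset S\times S,\qquad(f,g)\mapsto(y_1-y_2)(f,-g).
\]
Thus $M_1=S/(y_1-y_2)$. Its generator spans $V_0$ and its relation spans the sign representation $V_1$. Theorem \ref{theorem:splitting} gives the Poincar\'e polynomial $1+q+t+t^2q^{-1}$. In general, too, the $k$th syzygies will turn out to be of type $V_k$.

\subsection{\texorpdfstring{The general case $\K_m^n$}{The general case}}

We begin with the Euler characteristic. We extend $\chi_k$ to complexes by taking alternating sums.

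\begin{lemma}\label{lemma:euler}
We have $\chi_k(\Theta_i\Theta_s1_m)=0$ if $k>\min(i,s)$. For $k\leq s$, substituting $v^{-1}$ for $v$ in $\chi_k(\Theta\Theta_s1_m)$ gives $(-1)^kb_{k,s-k}$.
\end{lemma}

\begin{proof}
The product $\Theta_i\Theta_s1_m$ passes through the indices $s$ and $i$, and $u_a=0$ in $L_k$ for $a<k$. This gives the first assertion.

Put $m'=m-k$, $n'=n-k$ and $r=s-k$. The polynomial $\tau_r(m',n')$ is palindromic of degree $m'n'-r^2$ in $q$. In $L_k$ we have
\[
E^{(n-s)}F^{(m-s)}u_m=\frac{\langle m'+n'-r\rangle!}{\langle r\rangle!\,\langle m'-r\rangle!\,\langle n'-r\rangle!}\,u_n=v^{r^2-m'n'}\tau_r(m',n')\,u_n,
\]
and the coefficient is invariant under $v\mapsto v^{-1}$. The same formula with $m$ and $n$ interchanged gives
\[
\Theta u_n=(-1)^kv^{k-m'n'}\sum_{l\geq0}(-1)^lq^{\binom{l+1}2}\tau_l(m',n')\,u_m .
\]
The sum over $l$ equals $1$. Indeed, $\tau_l(a,b)=\qbinom al\qbinom{a+b-l}a$, so the $q$-binomial theorems give
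\[
\sum_{b,l\geq0}(-1)^lq^{\binom{l+1}2}\tau_l(a,b)z^b=\frac{(1-qz)\dotsm(1-q^az)}{(1-z)(1-qz)\dotsm(1-q^az)}=\frac1{1-z}.
\]
After the substitution, $\chi_k(\Theta\Theta_s1_m)$ therefore becomes
\[
(-1)^kv^{m'n'-k}\cdot v^{-s}\cdot v^{r^2-m'n'}\tau_r(m',n')=(-1)^kb_{k,r}.\qedhere
\]
\end{proof}

By Proposition \ref{proposition:CM}, the only cohomology of the equivariant complex $\Tr(\Theta\Theta_s1_m)^\vee$ is $M_s^\dagger$, in degree $s$. This gives isomorphisms of graded representations
\begin{equation}\label{eq:tordual}
\Tor_i^S(M_s,\C)^*\simeq\Tor^S_{s-i}(M_s^\dagger,\C).
\end{equation}
By Proposition \ref{proposition:trace} \ref{trace3} and Lemma \ref{lemma:euler}, it also gives the graded character
\begin{equation}\label{eq:character}
\operatorname{ch}M_s^\dagger=\sum_{r=0}^s(-1)^r\,b_{s-r,r}\operatorname{ch}(V_{s-r}\otimes S).
\end{equation}

\begin{lemma}\label{lemma:invariants}
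Every irreducible representation of $\Sy_N$ which occurs in $M_s^\dagger$ is labelled by a partition $\lambda$ with $\lambda_1\leq N-s$.
\end{lemma}

This follows from \eqref{eq:character} by a calculation with $q$-series, which is carried out in Appendix \ref{appendix}.

\begin{proposition}\label{proposition:betti}
For $0\leq k\leq s$ we have $\Tor_k^S(M_s,\C)^*\simeq b_{k,s-k}V_k$ as graded representations of $\Sy_N$.
\end{proposition}

\begin{proof}
The space $\Tor_i^S(M_s,\C)$ is a subquotient of $\Tr(\Theta_i\Theta_s1_m)\otimes_S\C$. By Proposition \ref{proposition:trace} \ref{trace3} and Lemma \ref{lemma:euler}, its irreducible constituents are among the $V_k$ with $k\leq i$.

On the other hand, \eqref{eq:tordual} and the Koszul resolution of $\C$ show that its dual is a subquotient of $M_s^\dagger\otimes\bigwedge^{s-i}\C^N$, where $\C^N$ is the permutation representation. Tensoring with $\C^N$ is restriction to $\Sy_{N-1}$ followed by induction, so it lengthens the first row of a partition by at most one. By Lemma \ref{lemma:invariants}, any constituent $V_k$ thus satisfies $N-k\leq(N-s)+(s-i)$, that is, $k\geq i$.

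Hence $V_k$ occurs only in $\Tor_k$, and no other representation occurs there. Its graded multiplicity is then given by the Euler characteristic in Lemma \ref{lemma:euler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Combine Theorems \ref{theorem:keller} and \ref{theorem:splitting} with Proposition \ref{proposition:betti}. With $r=s-k$, the space $\Tor_k^S(M_s,\C)^*$ has graded dimension $f_kb_{k,r}$ and contributes to cohomological degree $p=s+k=2k+r$.
\end{proof}

\begin{corollary}\label{corollary:HH2}
We have
\[
\sum_d\dim\HH^2_d(\K_m^n,\K_m^n)\,v^d=(N-1)\,q^{-1}\qbinom{N-2}{m-1}+q\,\tau_2(m,n).
\]
For $m,n\geq2$, the group $\HH^2_{i-2}(\K_m^n,\K_m^n)$ is nonzero if and only if $i$ is even and $0\leq i\leq2mn-4$.
\end{corollary}

\begin{proof}
The two terms come from $(k,r)=(1,0)$ and $(0,2)$. For $m,n\geq2$, the first involves exactly the powers $q^{-1},\dotsc,q^{mn-N}$ and the second exactly the powers $q,\dotsc,q^{mn-3}$. Since $0\leq mn-N<mn-3$, the assertion follows.
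\end{proof}

\begin{remark}
The coefficient of $t^0$ in Theorem \ref{theorem:main} is the Poincar\'e polynomial of $\Gr(m,N)$, whose cohomology is the centre of $\KK_m^n$ \cite{soergel1}. The terms with $p+d=0$ have dimension $f_k$ in degree $p=2k$. These are the Betti numbers of the Springer fibre whose cohomology is the centre of $\K_m^n$ \cite{brundan,stroppel1}. The terms with $p+d=2$ describe first-order associative deformations of $\K_m^n$. Their total dimension is $\sum_{k<\min(m,n)}f_k=\binom N{\min(m,n)-1}$.
\end{remark}

\section{\texorpdfstring{A$_\infty$ deformations of every order}{A-infinity deformations of every order}}\label{section:deformations}

An \emph{A$_\infty$ deformation} of $\K_m^n$ is an A$_\infty$ structure $(\mu_l)_{l\geq1}$ with $\mu_1=0$ and with $\mu_2$ the given product. Equivalently, it is a Maurer--Cartan element of positive Adams degree in the Hochschild DG Lie algebra, where $\mu_l$ is the component of Adams degree $l-2$.

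\begin{definition}
An A$_\infty$ deformation has \emph{order} $i\geq3$ if $\mu_l=0$ for $2<l<i$ and the cocycle $\mu_i$ is not a coboundary.
\end{definition}

A deformation of order $i$ is not A$_\infty$-isomorphic to one with $\mu_3=\dotsb=\mu_i=0$. Indeed, up to an algebra automorphism, an isomorphism from the latter to the former is a gauge transformation $\exp(\xi)$ with $\xi$ of positive Adams degree. Inductively, $d\xi$ vanishes in Adams degrees below $i-2$, and then $\mu_i=\pm d\xi_{i-2}$ is a coboundary. In particular, deformations of different orders are not isomorphic, and none of them is formal.

\begin{theorem}\label{theorem:orders}
Let $m,n\geq2$. Then $\K_m^n$ has an A$_\infty$ deformation of order $i$ if and only if $i$ is even and $4\leq i\leq2mn-4$.
\end{theorem}

As in \cite{barmeierwang}, we obtain these deformations from filtered deformations of the Koszul dual $A$.

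\subsection{Explicit cocycles}

Choose a homogeneous $S$-basis of $\tA$ containing $1$. Let $\partial_i$ be the operator on $\tA$ which differentiates the coefficients with respect to $y_i$. Then
\[
\kappa_i(a,b)=\partial_i(ab)-\partial_i(a)b-a\partial_i(b)
\]
is an $S$-bilinear Hochschild cocycle of Adams degree $-2$. Since a shift of $Z_m$ is a summand of $B_m$, the centre of $\tA$ is $Z_m$. Let $\Pi$ be the set of partitions with at most $m-1$ rows and at most $n-1$ columns. For $\lambda\in\Pi$, let $\mathsf s_\lambda\in Z_m$ be the Schur polynomial in $x_1,\dotsc,x_m$.

\begin{proposition}\label{proposition:cocycles}
The reductions of the cocycles $\mathsf s_\lambda\kappa_i$, for $\lambda\in\Pi$ and $1\leq i<N$, are linearly independent in $\HH^2(A,A)$.
\end{proposition}

These classes account for the first term in Corollary \ref{corollary:HH2}.

\begin{proof}
Let $D\subset S^N$ consist of the tuples $g$ with $g_i\equiv g_j$ modulo $y_i-y_j$ for all $i,j$. By interpolation, $D$ is free with basis $(y_1^l,\dotsc,y_N^l)$ for $0\leq l<N$. Consider the map
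\[
\Phi\colon\bigoplus_{\lambda\in\Pi}q^{|\lambda|-1}S^N\to\HH^2(\tA,\tA),\qquad(g_{\lambda,i})\mapsto\sum_{\lambda,i}g_{\lambda,i}\,\mathsf s_\lambda\kappa_i .
\]
We claim that $\ker\Phi\subset\bigoplus_\lambda q^{|\lambda|-1}D$.

Put $c_i=\sum_\lambda g_{\lambda,i}\mathsf s_\lambda$, and suppose that $\sum_ic_i\kappa_i$ is the coboundary of an $S$-linear map $\varphi$. Then $\partial=\sum_ic_i\partial_i+\varphi$ is a $\C$-linear derivation of $\tA$ with $\partial(y_i)=c_i$. It preserves the centre $Z_m$. This ring is reduced by \eqref{eq:localisation}, so $\partial$ also preserves each minimal prime $\mathfrak p_I=\ker\mathrm{ev}_I$.

Fix $i\neq j$. Let $I=I'\cup\{i\}$ and $J=I'\cup\{j\}$, where $I'$ is an $(m-1)$-element subset containing neither $i$ nor $j$. The element $x_1+\dotsb+x_m-\sum_{l\in I}y_l$ lies in $\mathfrak p_I$, and similarly for $J$. Hence $y_i-y_j\in\mathfrak p_I+\mathfrak p_J$, and so $c_i-c_j\in\mathfrak p_I+\mathfrak p_J$. The maps $\mathrm{ev}_I$ and $\mathrm{ev}_J$ agree modulo $y_i-y_j$. We obtain
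\[
\sum_{\lambda\in\Pi}(g_{\lambda,i}-g_{\lambda,j})\,\mathsf s_\lambda(y_i,y_{I'})=0\quad\text{in }S'=S/(y_i-y_j)
\]
for every $I'$. Now consider the equivariant cohomology of $\Gr(m-1,N-2)$ with parameters $y_l$ for $l\neq i,j$, and extend scalars to $S'$. The elements $\mathsf s_\lambda(y_i,x_1,\dotsc,x_{m-1})$ form an $S'$-basis of this ring, because they specialise to the Schubert basis. The analogue of \eqref{eq:localisation} therefore gives $g_{\lambda,i}=g_{\lambda,j}$ in $S'$. This proves the claim.

By Theorem \ref{theorem:splitting} and \eqref{eq:character}, the Hilbert series of $\HH^2(\tA,\tA)\simeq M_1^\dagger$ is
\[
\frac{(N-1)b_{1,0}-b_{0,1}}{(1-q)^N}=q^{-1}\qbinom{N-2}{m-1}\frac{N-[N]}{(1-q)^N}.
\]
This is also the Hilbert series of $\bigoplus_\lambda q^{|\lambda|-1}S^N/D$, which by the claim is a quotient of the image of $\Phi$. Hence $\Phi$ is surjective and the inclusion in the claim is an equality. Since $(S^N/D)\otimes_S\C=\C^N/\C(1,\dotsc,1)$, the stated classes form a basis of $\HH^2(\tA,\tA)\otimes_S\C$. This space embeds into $\HH^2(A,A)$ by Theorem \ref{theorem:splitting}.
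\end{proof}

\subsection{Integrating the cocycles}

Let $d>0$. Call a class in $\HH^2_d(A,A)$ \emph{integrable} if it is represented by the first term of a Maurer--Cartan element $\alpha_d+\alpha_{d+1}+\dotsb$, where $\alpha_l$ is a $2$-cochain of Adams degree $l$. Such an element is a filtered associative deformation of $A$.

Theorem \ref{theorem:keller} provides an Adams graded L$_\infty$ quasi-isomorphism from the Hochschild complex of $A$ to that of $\K_m^n$. It sends this element to a Maurer--Cartan element which starts in Adams degree $d$ with the corresponding cohomology class. A nonzero integrable class thus gives an A$_\infty$ deformation of $\K_m^n$ of order $d+2$.

\begin{proposition}\label{proposition:integrable}
Let $m,n\geq2$ and $j\geq1$.
\begin{enumerate}
\item\label{int1} For any $c_1,\dotsc,c_N\in R_m$ of degree $2j+2$, the class of $\sum_ic_i\kappa_i$ in $\HH^2_{2j}(A,A)$ is integrable.
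\item\label{int2} If $j\geq(m-1)(n-1)$, then every class in $\HH^2_{2j}(A,A)$ is integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{int1}, let $\varepsilon$ have degree $-2j$ and consider the algebra
\[
\tA[[\varepsilon]]\big/(y_1-\varepsilon c_1,\dotsc,y_N-\varepsilon c_N).
\]
Multiply the chosen $S$-basis of $\tA$ by the monomials in the central elements $y_i-\varepsilon c_i$. The products form a topological $\C[[\varepsilon]]$-basis of $\tA[[\varepsilon]]$, since they form a basis modulo $\varepsilon$. The quotient is therefore $A[[\varepsilon]]$ with an associative product $ab+\sum_{l\geq1}\varepsilon^l\alpha_{2jl}(a,b)$, where $\alpha_{2jl}$ has Adams degree $2jl$. The reduction of $\kappa_i$ is the coefficient of $y_i$ in the structure constants of $\tA$, so $\alpha_{2j}=\sum_ic_i\kappa_i$. The sum over $l$ is finite because $A$ is finite-dimensional, and we may set $\varepsilon=1$.

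For \ref{int2}, the successive obstructions to extending a cocycle $\alpha_{2j}$ to a Maurer--Cartan element $\sum_{l\geq1}\alpha_{2jl}$ lie in $\HH^3_{2jl}(A,A)$ with $l\geq2$. By Theorem \ref{theorem:main}, the graded dimension of $\HH^3$ is $b_{0,3}+(N-1)b_{1,1}$. These two terms have $q$-degree at most $mn-6$ and $mn-N-1$, respectively. We have $jl\geq2(m-1)(n-1)>mn-N-1$, and
\[
2(m-1)(n-1)-(mn-6)=(m-2)(n-2)+4>0 .
\]
Hence all obstruction groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:orders}]
The condition is necessary by Corollary \ref{corollary:HH2}. Conversely, let $i=2j+2$ with $1\leq j\leq mn-3$. If $j<(m-1)(n-1)$, choose $\lambda\in\Pi$ with $|\lambda|=j+1$. The class of $\mathsf s_\lambda\kappa_1$ is nonzero by Proposition \ref{proposition:cocycles} and integrable by Proposition \ref{proposition:integrable} \ref{int1}. If $j\geq(m-1)(n-1)$, then $\HH^2_{2j}(A,A)\neq0$ by Corollary \ref{corollary:HH2}, and Proposition \ref{proposition:integrable} \ref{int2} applies.
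\end{proof}

\appendix
\section{Proof of Lemma \ref{lemma:invariants}}\label{appendix}

We write $(q)_a=(1-q)\dotsm(1-q^a)$ and set $1/(q)_{-1}=0$. The following identity is a form of the classical unit Bailey pair.

\begin{lemma}\label{lemma:bailey}
For $e\geq0$ and $u\geq1$ we have
\[
\sum_{r=0}^u(-1)^rq^{\binom{r+1}2}\qbinom{e+r}r\left(\qbinom{e+2u}{u-r}-\qbinom{e+2u}{u-r-1}\right)=0 .
\]
\end{lemma}

\begin{proof}
The difference in parentheses equals
\[
\frac{q^{u-r}(1-q^{e+2r+1})\,(q)_{e+2u}}{(q)_{u-r}(q)_{e+u+r+1}} .
\]
Up to a nonzero factor independent of $r$, the $r$th summand is therefore
\[
w_r=(-1)^rq^{\binom r2}\frac{(1-q^{e+2r+1})\,(q)_{e+r}}{(q)_r(q)_{u-r}(q)_{e+u+r+1}} .
\]
Put
\[
\gamma_r=(-1)^rq^{\binom r2}\frac{(q)_{e+r}}{(q)_{r-1}(q)_{u-r}(q)_{e+u+r}},
\]
so that $\gamma_0=\gamma_{u+1}=0$. The identity
\[
(1-q^r)(1-q^{e+u+r+1})+q^r(1-q^{e+r+1})(1-q^{u-r})=(1-q^u)(1-q^{e+2r+1})
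\]
gives $\gamma_r-\gamma_{r+1}=(1-q^u)w_r$. As $u\geq1$, the sum telescopes to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:invariants}]
We may assume $s\geq1$. Put $l=N-s+1$ and $e=N-2s$. The irreducible representation labelled by $\lambda$ has nonzero $\Sy_l$-invariants if and only if $\lambda_1\geq l$. We must therefore show that the Hilbert series of $(M_s^\dagger)^{\Sy_l}$ is zero.

Let $H_l(z)=\sum_i\qbinom liz^i$ be the Rogers--Szeg\H o polynomial, and let $Q_k$ be the permutation representation on $k$-element subsets. An $\Sy_l$-orbit of subsets is specified by a subset of $\{l+1,\dotsc,N\}$ and the number $i$ of elements in $\{1,\dotsc,l\}$. Its stabiliser is $\Sy_i\times\Sy_{l-i}$. The Hilbert series of $(Q_k\otimes S)^{\Sy_l}$ is thus the coefficient of $z^k$ in
\[
\frac{(1+z)^{s-1}H_l(z)}{(1-q)^{s-1}(q)_l}.
\]
For $k\leq s$ we have $Q_k\simeq V_k\oplus Q_{k-1}$, so the corresponding series for $V_k$ is obtained by multiplying by $1-z$. Moreover,
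\[
b_{s-r,r}=q^{-s}\qbinom e{m-s}\,q^{\binom{r+1}2}\qbinom{e+r}r .
\]
By \eqref{eq:character}, it remains to show that the coefficient of $z^s$ vanishes in
\[
\Bigl(\sum_{r\geq0}(-1)^rq^{\binom{r+1}2}\qbinom{e+r}rz^r\Bigr)(1-z)(1+z)^{s-1}H_l(z).
\]
The recurrence $(1+z)H_a=H_{a+1}+(1-q^a)zH_{a-1}$ shows that $(1+z)^{s-1}H_l$ is a $\mathbb Z[q]$-linear combination of the polynomials $z^{s-u}H_{e+2u}$ with $1\leq u\leq s$. The contribution of $z^{s-u}H_{e+2u}$ to the coefficient of $z^s$ is the sum in Lemma \ref{lemma:bailey}, which is zero.
\end{proof}

\begin{thebibliography}{GHMN19}

\bibitem[BW]{barmeierwang}
S.~Barmeier, Z.~Wang, A$_\infty$ deformations of extended Khovanov arc algebras and Stroppel's conjecture, arXiv:2211.03354 (2022).

\bibitem[BBM04]{bbm}
A.~Beilinson, R.~Bezrukavnikov, I.~Mirkovi\'c, Tilting exercises, Moscow Math.\ J.\ 4 (2004) 547--557.

\bibitem[BGS96]{bgs}
A.~Beilinson, V.~Ginzburg, W.~Soergel, Koszul duality patterns in representation theory, J.\ Amer.\ Math.\ Soc.\ 9 (1996) 473--527.

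\bibitem[BH]{beliakovahabiro}
A.~Beliakova, K.~Habiro, A categorification of the ribbon element in quantum $\mathfrak{sl}(2)$, arXiv:1304.7585 (2013).

\bibitem[BPW19]{bpw}
A.~Beliakova, K.~Putyra, S.~Wehrli, Quantum link homology via trace functor I, Invent.\ Math.\ 215 (2019) 383--492.

\bibitem[BLP$^+$11]{blppw}
T.~Braden, A.~Licata, C.~Phan, N.~Proudfoot, B.~Webster, Localization algebras and deformations of Koszul algebras, Selecta Math.\ 17 (2011) 533--572.

\bibitem[Bru08]{brundan}
J.~Brundan, Symmetric functions, parabolic category $\mathcal O$, and the Springer fiber, Duke Math.\ J.\ 143 (2008) 41--79.

\bibitem[BS11]{bs1}
J.~Brundan, C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra I: Cellularity, Moscow Math.\ J.\ 11 (2011) 685--722.

\bibitem[BS10]{bs2}
J.~Brundan, C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra II: Koszulity, Transform.\ Groups 15 (2010) 1--45.

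\bibitem[CK14]{chenkhovanov}
Y.~Chen, M.~Khovanov, An invariant of tangle cobordisms via subquotients of arc rings, Fund.\ Math.\ 225 (2014) 23--44.

\bibitem[CR08]{chuangrouquier}
J.~Chuang, R.~Rouquier, Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification, Ann.\ Math.\ 167 (2008) 245--298.

\bibitem[GHMN19]{ghmn}
E.~Gorsky, M.~Hogancamp, A.~Mellit, K.~Nakagane, Serre duality for Khovanov--Rozansky homology, Selecta Math.\ 25 (2019), arXiv:1902.08281.

\bibitem[GW]{gorskywedrich}
E.~Gorsky, P.~Wedrich, Evaluations of annular Khovanov--Rozansky homology, arXiv:1904.04481 (2019).

\bibitem[Gri]{grimont}
E.~Grimont, A quiver presentation of the type D arc algebras and intrinsic formality of $\mathbb D_4$, arXiv:2610.05259 (2026).

\bibitem[HRW]{hrw}
M.~Hogancamp, D.\,E.\,V.~Rose, P.~Wedrich, A skein relation for singular Soergel bimodules, arXiv:2107.08117 (2021).

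\bibitem[Kel98]{keller1}
B.~Keller, Invariance and localization for cyclic homology of DG algebras, J.\ Pure Appl.\ Algebra 123 (1998) 223--273.

\bibitem[Kel03]{keller2}
B.~Keller, Derived invariance of higher structures on the Hochschild complex, preprint (2003).

\bibitem[Kho02]{khovanov}
M.~Khovanov, A functor-valued invariant of tangles, Algebr.\ Geom.\ Topol.\ 2 (2002) 665--741.

\bibitem[Kop]{koppensteiner}
C.~Koppensteiner, Traces, Schubert calculus, and Hochschild cohomology of category $\mathcal O$, arXiv:2012.02744 (2020).

\bibitem[Lau11]{lauda}
A.\,D.~Lauda, Categorified quantum $\mathfrak{sl}(2)$ and equivariant cohomology of iterated flag varieties, Algebr.\ Represent.\ Theory 14 (2011) 253--282.

\bibitem[MS22]{maksmith}
C.\,Y.~Mak, I.~Smith, Fukaya--Seidel categories of Hilbert schemes and parabolic category $\mathcal O$, J.\ Eur.\ Math.\ Soc.\ 24 (2022) 3215--3332.

\bibitem[MS08]{mazorchukstroppel}
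V.~Mazorchuk, C.~Stroppel, Projective-injective modules, Serre functors and symmetric algebras, J.\ Reine Angew.\ Math.\ 616 (2008) 131--165.

\bibitem[PX06]{penaxi}
J.\,A.~de la Pe\~na, C.~Xi, Hochschild cohomology of algebras with homological ideals, Tsukuba J.\ Math.\ 30 (2006) 61--79.

\bibitem[PS73]{peskineszpiro}
C.~Peskine, L.~Szpiro, Dimension projective finie et cohomologie locale, Publ.\ Math.\ IH\'ES 42 (1973) 47--119.

\bibitem[QR18]{queffelecrose}
H.~Queffelec, D.\,E.\,V.~Rose, Sutured annular Khovanov--Rozansky homology, Trans.\ Amer.\ Math.\ Soc.\ 370 (2018) 1285--1319.

\bibitem[ST01]{seidelthomas}
P.~Seidel, R.~Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math.\ J.\ 108 (2001) 37--108.

\bibitem[Soe90]{soergel1}
W.~Soergel, Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe, J.\ Amer.\ Math.\ Soc.\ 3 (1990) 421--445.

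\bibitem[Soe92]{soergel2}
W.~Soergel, The combinatorics of Harish-Chandra bimodules, J.\ Reine Angew.\ Math.\ 429 (1992) 49--74.

\bibitem[Str09]{stroppel1}
C.~Stroppel, Parabolic category $\mathcal O$, perverse sheaves on Grassmannians, Springer fibres and Khovanov homology, Compos.\ Math.\ 145 (2009) 954--992.

\bibitem[Str10]{stroppel2}
C.~Stroppel, Schur--Weyl dualities and link homologies, Proceedings of the International Congress of Mathematicians (Hyderabad 2010), Vol.~III, 1344--1365.

\bibitem[Ver]{vera}
L.~Vera, Faithfulness of simple $2$-representations of $\mathfrak{sl}_2$, arXiv:2011.13003 (2020).

\bibitem[Wil11]{williamson}
G.~Williamson, Singular Soergel bimodules, Int.\ Math.\ Res.\ Not.\ (2011) 4555--4632.

\end{thebibliography}
\end{document}
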